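# Factorisation and locality of Darboux transformations of arbitrary degree for non-Abelian derivative nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the polynomial Darboux matrices of every degree that respect the reduction group of the seven non-Abelian derivative nonlinear Schrödinger equations with Lax representations. We work over an arbitrary differential division ring. After an extension of the ring, a Darboux matrix of degree $N$ is a product of exactly $N$ linear Darboux matrices whenever the seed lies on a doubly infinite Volterra chain, as the generic solution does. For any other seed, the only further factors needed are diagonal matrices acting on the zero solution. Necessary and sufficient conditions for splitting off rank-one linear factors are given in terms of one quasideterminant. We also find all Darboux matrices that are local functions of the seed. Up to scalar factors, they exist in every degree for three of the equations, and only in even degree for the other four.

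## 1 Introduction

A Darboux matrix produces new solutions of an integrable partial differential equation, and it is also the Lax matrix of an integrable differential-difference equation (DΔE). For both purposes it matters whether the matrices of low degree in the spectral parameter generate all the others. With commuting variables, one factorises a Darboux matrix by removing the zeros of its determinant one after another [3, 12]. With non-commuting variables there is no scalar determinant, and the spectral data need not be complex numbers.

We solve the factorisation problem for the non-Abelian derivative nonlinear Schrödinger (DNLS) equations classified by Olver and Sokolov [14]. Tsuchida and Wadati [16] found Lax representations for seven of them and related these by non-local gauge transformations; see also [1]. All seven have the form

$$J_t+2[R,J]+I\nabla^2J-4\nabla(J^3)=0,\qquad I=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&p\\q&0\end{pmatrix},\tag{1}$$

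where $P,R$ are diagonal and $\nabla=D_x-2[P,\cdot\,]$. Write $\nabla p,\nabla q$ for the entries of $\nabla J$, and put

$$\omega_+=p\nabla q-(\nabla p)q+6(pq)^2,\qquad \omega_-=q\nabla p-(\nabla q)p-6(qp)^2 .$$

The equations are listed below with the labels of [15]. Expanding $\omega_\pm$ gives the matrices $R$ printed there. The last column is explained in Section 2.

| | diagonal of $P$ | diagonal of $R$ | gauge condition |
|---|---|---|---|
| (A1) | $0,\ 0$ | $0,\ 0$ | $c_+=c_-=0$ |
| (A2) | $-pq,\ -pq$ | $\omega_+,\ \omega_+$ | $\hat c_+=0,\ c_-=c_+$ |
| (B1) | $-pq,\ 0$ | $\omega_+,\ 0$ | $\hat c_+=0,\ c_-=0$ |
| (B2) | $-qp,\ 0$ | $-\omega_-,\ 0$ | $c_-=0,\ c_+=\hat c_-$ |
| (B3) | $-pq,\ qp-pq$ | $\omega_+,\ \omega_++\omega_-$ | $\hat c_+=0,\ \hat c_-=c_+$ |
| (C1) | $-pq,\ qp$ | $\omega_+,\ \omega_-$ | $\hat c_+=\hat c_-=0$ |
| (C2) | $-pq-qp,\ 0$ | $\omega_+-\omega_-,\ 0$ | $c_-=0,\ \hat c_+=\hat c_-$ |

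The letters A, B and C indicate the commutative limit: the Kaup–Newell, Chen–Lee–Liu and Gerdjikov–Ivanov systems.

Building on the commutative study [10], Peroni and Wang [15] computed the rank-one Darboux matrices

$$M_\uparrow(1)=\begin{pmatrix}f\lambda&fp\\q_1f&0\end{pmatrix},\qquad M_\uparrow(2)=\begin{pmatrix}f\lambda^2+a&fp\lambda\\q_1f\lambda&b\end{pmatrix}\tag{2}$$

and the lattices they generate. They gave necessary conditions for a Darboux matrix to have a factor $M_\uparrow(1)$, and identified $\rho=q_1fp-b=0$ as the case in which $M_\uparrow(2)$ splits into two such factors. They left open whether Darboux matrices remain local under the gauge transformations. Konstantinou-Rizos [9] has since derived the $t$-part of a low-degree transformation for (A1) over a division ring. Iterated transformations of high degree are well known [13], and so are factorisations of differential operators over division rings [7]. We know of no earlier result that describes all Darboux matrices of the non-Abelian DNLS equations.

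In Section 2 we interpret the seven equations as gauge conditions on four connections. Section 3 attaches two integers $N_\pm$ to each Darboux matrix and determines when its image can be returned to the original equation without integration (Theorem 1). Section 4 contains the main results:

- Theorem 2 gives necessary and sufficient conditions for splitting off any number of rank-one linear factors, in any degree.
- Theorem 3 factorises every Darboux matrix. For a regular seed, a matrix of degree $N$ is a product of $N$ linear ones.

Section 5 lists all local Darboux matrices (Theorem 4), which answers the question of [15], and reduces the lattices of higher degree to chains of linear transformations. The appendix constructs the extensions of division rings that we need, using a theorem of Cohn [4].

## 2 Lax representations and gauge transformations

Throughout, $\mathcal K$ is a division algebra over $\mathbb C$ with commuting $\mathbb C$-linear derivations $D_x,D_t$. An *extension* of $\mathcal K$ is a larger algebra of the same kind. The parameter $\lambda$ is a central constant. Degrees and the symbol $O$ refer to the division ring $\mathcal K((\lambda^{-1}))$.

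A *connection* is a pair $(A,B)$ of square matrices with $A_t-B_x+[A,B]=0$. Invertible matrices act on connections by

$$G\cdot(A,B)=(G_xG^{-1}+GAG^{-1},\ G_tG^{-1}+GBG^{-1}).$$

A *DNLS pair* is a connection of the form

$$U=\lambda^2I+2\lambda J+2P,\qquad V=-2\lambda^4I-4\lambda^3J+4\lambda^2IJ^2+2\lambda(4J^3-I\nabla J)-2R,\tag{3}$$

where $P,R$ are arbitrary diagonal matrices over $\mathcal K$. By [15, Proposition 1], (3) is a connection exactly when (1) holds and $(2P,-2R)$ is a connection. Put

$$\hat P=P+IJ^2,\qquad \hat R=R-[J,\nabla J]-6IJ^4=R-\operatorname{diag}(\omega_+,\omega_-).$$

The following lemma is the standard formal diagonalisation; see [11] for its use with Darboux matrices.

**Lemma 1.** *For $U,V$ of the form (3), there is a unique series $W=\mathbb 1+\Gamma$, with $\Gamma=O(\lambda^{-1})$ off-diagonal, such that $\mathcal U=W^{-1}(UW-W_x)$ is diagonal. The series $\Gamma$ is odd, and*

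$$V=-2\lambda^4WIW^{-1}+O(1).\tag{4}$$

*If $(U,V)$ is a DNLS pair, then $(\mathcal U,\mathcal V)=W^{-1}\cdot(U,V)$ is diagonal, with*

$$\mathcal U=\lambda^2I+2\hat P+O(\lambda^{-2}),\qquad \mathcal V=-2\lambda^4I-2\hat R+O(\lambda^{-2}).\tag{5}$$

*Proof.* The diagonal part of $UW=W\mathcal U+W_x$ gives $\mathcal U=\lambda^2I+2P+2\lambda J\Gamma$. The off-diagonal part then reads

$$2\lambda^2I\Gamma=\nabla\Gamma+2\lambda\Gamma J\Gamma-2\lambda J.\tag{6}$$

This determines $\Gamma$ recursively:

$$\Gamma=-IJ\lambda^{-1}+(IJ^3-\tfrac12\nabla J)\lambda^{-3}+\cdots .$$

The formula for $\mathcal U$ follows. Using $IJ=-JI$, the diagonal part of $VW$ is $-2\lambda^4I-2\hat R+O(\lambda^{-2})$. Its off-diagonal part is

$$-2\lambda^3J+\lambda(2J^3-I\nabla J)+O(\lambda^{-1})=-2\lambda^4\Gamma I+O(\lambda^{-1}).$$

This proves (4).

For a DNLS pair, the off-diagonal part $Y$ of $\mathcal V$ satisfies $Y_x=[\mathcal U,Y]$. If $Y\ne0$, the term $2\lambda^2IY$ has higher degree than all the others, so $Y=0$. Hence $\mathcal V$ is the diagonal part of $VW$. ∎

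We label the first and second components by $+$ and $-$. The columns of $W$ are $(1,\gamma_+)^T$ and $(\gamma_-,1)^T$, where $\gamma_+=q\lambda^{-1}+\cdots$ and $\gamma_-=-p\lambda^{-1}+\cdots$. By (6), $p=0$ implies $\gamma_-=0$, and $q=0$ implies $\gamma_+=0$.

The diagonal entries of $(2P,-2R)$ are two scalar connections $c_\pm$, attached to $\lambda=0$. By (5), those of $(2\hat P,-2\hat R)$ are two more scalar connections $\hat c_\pm$, attached to $\lambda=\infty$. Solving each gauge condition in the table of Section 1 for $P$ and $R$ gives the other two columns. Thus a DNLS pair belongs to one of the seven equations precisely when it obeys the corresponding gauge condition.

## 3 Darboux transformations

A *Darboux matrix* is a matrix $M=\sum M^{(k)}\lambda^k$ over $\mathcal K[\lambda]$, invertible over $\mathcal K((\lambda^{-1}))$, such that

$$M(\lambda)=\pm IM(-\lambda)I,\qquad M\cdot(U,V)=(U_1,V_1)\tag{7}$$

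for two DNLS pairs, its *seed* and its *image*. Objects belonging to the image carry the subscript $1$ or the symbol $\mathcal S$. If seed and image both belong to equation (X), we call $M$ a *Darboux matrix of* (X). Statements about the component $+$ have mirror images for the component $-$, which we use without separate proof.

### 3.1 Quasideterminants and the type

Let $\Delta_{22}(M)=M_{22}-M_{21}M_{11}^{-1}M_{12}$ denote the quasideterminant [8], so that $(M^{-1})_{22}=\Delta_{22}(M)^{-1}$. Let $\mathcal R$ be the left $\mathcal K[\lambda]$-module of polynomial rows of length two, with standard basis $e_+,e_-$.

**Proposition 1.** *For a Darboux matrix $M$ of degree $N$,*

$$MW=W_1\operatorname{diag}(\delta_+,\delta_-),\qquad \delta_\pm=g_\pm\lambda^{N_\pm}+\cdots,\quad g_\pm\neq0.\tag{8}$$

*Moreover:*

1. *$g_\pm\cdot\hat c_\pm=\mathcal S\hat c_\pm$.*
2. *$N=\max(N_+,N_-)$, $N_+\equiv N_-\pmod 2$, and $N_++N_-=\dim_{\mathcal K}\mathcal R/\mathcal RM\ge0$.*
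3. *If $N_+\ge N_-$, then $M_{11}=g_+\lambda^{N_+}+\cdots$ and $\Delta_{22}(M)=g_-\lambda^{N_-}+\cdots$.*
4. *If $N_-<0$, then $p\ne0$.*

*Proof.* The matrix $\delta=W_1^{-1}MW$ satisfies $\delta_x=\mathcal U_1\delta-\delta\,\mathcal U$ and $\delta_t=\mathcal V_1\delta-\delta\mathcal V$. Its off-diagonal part vanishes by the degree argument of Lemma 1. By (5), the leading coefficients of the diagonal equations give statement 1.

Since $W,W_1=\mathbb 1+O(\lambda^{-1})$, the matrices $M$ and $\delta$ have the same leading term. By (7), $\delta$ is even or odd in $\lambda$.

The degree of the Dieudonné determinant [6] is additive on products. It vanishes on $W$ and $W_1$, so for $M$ it equals $N_++N_-$. Euclid's algorithm makes $M$ triangular by row operations invertible over $\mathcal K[\lambda]$, which shows that this degree is also $\dim\mathcal R/\mathcal RM$. This proves statement 2.

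If $N_+\ge N_-$, the $(2,2)$ entry of $M^{-1}=W\delta^{-1}W_1^{-1}$ is $g_-^{-1}\lambda^{-N_-}+\cdots$, which gives statement 3. Finally, if $p=0$, then $\gamma_-=0$, and (8) shows that $\delta_-=M_{22}$ is a polynomial. ∎

We call $(N_+,N_-)$ the *type* of $M$. Types add under composition. The matrix is *up* if $N_+>N_-$, *down* if $N_+<N_-$, and of *rank two* if $N_+=N_-$. It is *unimodular*, meaning that $M^{-1}$ is polynomial, exactly when $N_++N_-=0$. Type $(0,0)$ means diagonal and independent of $\lambda$. Consequently:

(U) *Two unimodular Darboux matrices with the same seed and type differ by a diagonal left factor independent of $\lambda$.*

There are two analogous coefficients at $\lambda=0$. Suppose $M(0)\neq0$. Let $X=M$ if $N$ is even, and let $X$ be $M$ with its rows exchanged if $N$ is odd. Then $X(0)$ is diagonal and non-zero. If $X_{11}(0)\ne0$, put $h_+=X_{11}(0)$ and let $h_-$ be the lowest coefficient of the power series $\Delta_{22}(X)\in\mathcal K[[\lambda]]$. Otherwise exchange the roles of the two components.

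**Proposition 2.** *We have $h_\pm\cdot c_\pm=\mathcal Sc_\pm$ for even $N$, and $h_\pm\cdot c_\pm=\mathcal Sc_\mp$ for odd $N$.*

*Proof.* Let $X_{11}(0)\neq0$ and $(U',V')=X\cdot(U,V)$. This pair is polynomial and is diagonal at $\lambda=0$. There it equals $(\mathcal Sc_+,\mathcal Sc_-)$ for even $N$, and the same two connections exchanged for odd $N$. The claim for $h_+$ is the $(1,1)$ entry of $X_x=U'X-XU$, and of its $t$-analogue, at $\lambda=0$.

The matrix $Y=X^{-1}$ satisfies $Y_x=UY-YU'$. Its entries $Y_{12}=-X_{11}^{-1}X_{12}Y_{22}$ and $Y_{21}=-Y_{22}X_{21}X_{11}^{-1}$ have higher order at $\lambda=0$ than $Y_{22}=\Delta_{22}(X)^{-1}$. The lowest term of the $(2,2)$ equation, with its $t$-analogue, therefore gives the claim for $h_-$. ∎

### 3.2 Linear Darboux matrices

A DNLS pair defines commuting operators on $\mathcal R$:

$$\mathcal D_xr=r_x+rU,\qquad \mathcal D_tr=r_t+rV.$$

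We call a submodule *stable* if both operators preserve it. For an invertible polynomial matrix $L$, the submodule $\mathcal RL$ is stable exactly when $L\cdot(U,V)$ is polynomial.

**Lemma 2.** *Let $L$ be a polynomial matrix with $L(\lambda)=\pm IL(-\lambda)I$. Suppose that $\mathcal RL$ is stable, and that in each column of $LW$ the diagonal entry has strictly larger degree than the other entry. Then $L$ is a Darboux matrix. If $M$ is a Darboux matrix with the same seed and $\mathcal RM\subset\mathcal RL$, then $ML^{-1}$ is also a Darboux matrix.*

*Proof.* Write $LW=\tilde W\delta$, with $\delta$ diagonal and $\tilde W-\mathbb 1=O(\lambda^{-1})$ off-diagonal. The connection $(\tilde U,\tilde V)=L\cdot(U,V)$ is polynomial and invariant under the reduction group. It equals $\tilde W\cdot(\tilde{\mathcal U},\tilde{\mathcal V})$, where

$$(\tilde{\mathcal U},\tilde{\mathcal V})=\delta\cdot(\mathcal U,\mathcal V)=(\lambda^2I+O(1),\,-2\lambda^4I+O(1))$$

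is diagonal. Hence $\tilde U=\lambda^2I+O(\lambda)$, and invariance gives $\tilde U$ the form (3). By uniqueness, $\tilde W$ is its series from Lemma 1.

Next, $\tilde V=-2\lambda^4\tilde WI\tilde W^{-1}+O(1)$. By (4), the positive powers of $\lambda$ in $\tilde V$ are those prescribed in (3). The constant term is diagonal by invariance. So $(\tilde U,\tilde V)$ is a DNLS pair. The last claim holds because $ML^{-1}$ is polynomial. ∎

In particular, every invertible diagonal matrix $K$ over $\mathcal K$ is a Darboux matrix. From now on $K$ always denotes such a matrix. Define

$$L_\uparrow=\begin{pmatrix}\lambda&p\\-p^{-1}&0\end{pmatrix},\quad L_\downarrow=\begin{pmatrix}0&q^{-1}\\-q&\lambda\end{pmatrix},\quad L_S=\lambda\mathbb 1-S,\quad S=\begin{pmatrix}0&\sigma\\\tau&0\end{pmatrix}.$$

**Proposition 3.** *The linear Darboux matrices with a given seed are $KL_\uparrow$ (if $p\ne0$), $KL_\downarrow$ (if $q\ne0$), and those $KL_S$ for which $\mathcal RL_S$ is stable. Their types are $(1,-1)$, $(-1,1)$ and $(1,1)$. The module $\mathcal RL_S$ is stable if and only if, over an extension, $S=\Psi\Lambda\Psi^{-1}$ with $\Lambda$ constant and off-diagonal, $\Psi$ invertible and diagonal, and*

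$$\Psi_x=\sum_k U^{(k)}\Psi\Lambda^k,\qquad \Psi_t=\sum_k V^{(k)}\Psi\Lambda^k.\tag{9}$$

*Proof.* By Proposition 1, only these three types can occur. The matrix $L_\uparrow$ is unimodular, and

$$L_\uparrow W=\begin{pmatrix}\lambda+O(\lambda^{-1})&O(\lambda^{-2})\\-p^{-1}&\lambda^{-1}+O(\lambda^{-3})\end{pmatrix}.$$

So Lemma 2 applies. By Proposition 1(4) and (U), every linear up matrix is $KL_\uparrow$. A matrix of type $(1,1)$ has the form $KL_S$, and $L_SW=\lambda\mathbb 1+O(1)$ always meets the degree condition of Lemma 2.

Given (9), the map $r\mapsto\sum r^{(k)}\Psi\Lambda^k$ turns $\mathcal D_x,\mathcal D_t$ into $D_x,D_t$. Its kernel is $\mathcal RL_S$, which is therefore stable.

Conversely, let $\mathcal RL_S$ be stable. In the basis $e_\pm$ of $\mathcal R/\mathcal RL_S$, the operators $\lambda,\mathcal D_x,\mathcal D_t$ have matrices $S$, $A=\sum U^{(k)}S^k$ and $B=\sum V^{(k)}S^k$. Since the operators commute, $(A,B)$ is a diagonal connection, with $S_x=[A,S]$ and $S_t=[B,S]$. Lemma 4 of the appendix gives an invertible diagonal $\Psi$ with $\Psi_x=A\Psi$ and $\Psi_t=B\Psi$. Then $\Lambda=\Psi^{-1}S\Psi$ is constant, and (9) holds. ∎

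Formula (9) is the familiar construction from eigenfunctions [13], except that the entries of $\Lambda$ need not be central. All three matrices $L_\uparrow,L_\downarrow,L_S$ have $g_\pm=1$. The image of $L_\uparrow$ has $q_1=-p^{-1}$, and the image of $L_S$ has $J_1=J+IS$.

For $n>0$, let $E_n$ be the product of $n$ successive transformations $L_\uparrow$, and $E_{-n}$ that of $n$ successive transformations $L_\downarrow$, when these are defined. Put $E_0=\mathbb 1$. These matrices generate the Volterra chain of [1, 15].

### 3.3 Returning to the original equation

**Theorem 1.** *Let $M$ be a Darboux matrix of degree $N$ over $\mathcal K$, with $M(0)\ne0$, whose seed belongs to one of the seven equations* (X).

1. *If $N$ is even, or if* (X) *is* (A1), (A2) *or* (C1)*, then $KM$ is a Darboux matrix of* (X) *for some $K$ over $\mathcal K$.*
2. *In the remaining cases, such a $K$ exists if and only if $y\cdot c_+=c_-$ for some non-zero $y\in\mathcal K$. A solution $y$ always exists in an extension.*

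*One can take $K=\operatorname{diag}(k_+,k_-)$ as follows.*

| | $k_+,\ k_-$ for even $N$ | $k_+,\ k_-$ for odd $N$ |
|---|---|---|
| (A1) | $h_+^{-1},\ h_-^{-1}$ | $h_-^{-1},\ h_+^{-1}$ |
| (A2) | $g_+^{-1},\ g_+^{-1}h_+h_-^{-1}$ | $g_+^{-1},\ g_+^{-1}h_-h_+^{-1}$ |
| (B1) | $g_+^{-1},\ h_-^{-1}$ | $g_+^{-1},\ yh_+^{-1}$ |
| (B2) | $h_-^{-1}g_-h_+^{-1},\ h_-^{-1}$ | $yh_+^{-1}g_-y^{-1}h_-^{-1},\ yh_+^{-1}$ |
| (B3) | $g_+^{-1},\ g_+^{-1}h_+g_-^{-1}$ | $g_+^{-1},\ g_+^{-1}h_-yg_-^{-1}$ |
| (C1) | $g_+^{-1},\ g_-^{-1}$ | $g_+^{-1},\ g_-^{-1}$ |
| (C2) | $h_-^{-1}g_-g_+^{-1},\ h_-^{-1}$ | $yh_+^{-1}g_-g_+^{-1},\ yh_+^{-1}$ |

*Proof.* By Propositions 1 and 2, the four connections of the image of $KM$ are

$$\hat c'_\pm=k_\pm g_\pm\cdot\hat c_\pm,\qquad c'_\pm=\begin{cases}k_\pm h_\pm\cdot c_\pm,&N\text{ even},\\ k_\pm h_\mp\cdot c_\mp,&N\text{ odd}.\end{cases}$$

Substituting each entry of the table reduces the gauge condition for the image to that for the seed. For example, for (B2) with $N$ odd,

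$$c'_-=y\cdot c_+=c_-=0,\qquad c_+'=k_-g_-y^{-1}\cdot c_-=k_-g_-\cdot c_+=k_-g_-\cdot\hat c_-=\hat c'_-.$$

Conversely, let $N$ be odd and suppose that $K$ exists. For (B1), (B2) and (C2), the conditions $c'_-=0=c_-$ show that $y=k_-h_+$ is a solution. For (B3), the conditions $\hat c'_-=c'_+$ and $\hat c_-=c_+$ give the solution $y=(k_+h_-)^{-1}k_-g_-$.

Finally, Lemma 4 gives $y_\pm$ in an extension with $y_\pm\cdot0=c_\pm$, and we may take $y=y_-y_+^{-1}$. ∎

## 4 Factorisation of Darboux matrices

### 4.1 Rank-one linear factors

**Theorem 2.** *Let $M$ be a Darboux matrix of degree $N$ and type $(N_+,N_-)$, and let $1\le k\le N$. The following statements hold over $\mathcal K$ itself.*

1. *$M=M'L_k\cdots L_1$, with linear up Darboux matrices $L_j$ and a Darboux matrix $M'$ of degree $N-k$, if and only if $N_+-N_-\ge2k$ and $E_k$ is defined for the seed. The last condition is automatic if $N_-\le-k$.*
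2. *$M$ is a product of $N$ linear up Darboux matrices if and only if $M$ is up and $\deg\Delta_{22}(M)=-N$.*

*Proof.* By Proposition 3 and (U), a product of $k$ linear up matrices exists exactly when $E_k$ is defined, and it equals $KE_k$. As $E_k$ is unimodular, $ME_k^{-1}$ is a Darboux matrix of type $(N_+-k,N_-+k)$. Its degree is $N-k$ exactly when $N_+-N_-\ge2k$.

Suppose $N_-\le-k$ and $E_j$ is defined for some $j<k$. The second index of $ME_j^{-1}$ is negative, so its seed has $p\neq0$ by Proposition 1(4). Hence $E_{j+1}$ is defined.

For $k=N$, the inequality $N_+-N_-\ge2N$ is equivalent to the type being $(N,-N)$. Statement 2 now follows from Proposition 1(3), after absorbing the diagonal matrix $M'$ into $L_N$. ∎

In particular, every up matrix with $p\ne0$ has a linear right factor. For the quadratic matrix in (2),

$$M_\uparrow(2)=\begin{pmatrix}f\lambda&-ap\\bp^{-1}&-\rho\lambda\end{pmatrix}L_\uparrow .$$

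The condition $\rho=0$ of [15] is therefore exactly the condition for the left factor to have rank one. For (B1), (B2), (B3) and (C2), the intermediate pair can be brought to the same equation only when the element $y$ of Theorem 1 is available.

### 4.2 Regular seeds

We call a DNLS pair *regular* if $rW$ has no zero entry for any non-zero $r\in\mathcal R$. Equivalently, neither $\gamma_+$ nor $\gamma_-$ is a rational function of $\lambda$.

Let $\mathcal F$ be the free skew field generated by $p,q$ and their $x$-derivatives, with $D_t$ given by one of the seven equations. We call $(p,q)$ the *generic solution* of that equation.

**Proposition 4.** *The image of a regular seed is regular. A pair is regular if and only if $E_n$ is defined for all $n\in\mathbb Z$; in particular, regularity is preserved by extensions. The generic solution is regular.*

*Proof.* The first claim follows from $rW_1\delta=(rM)W$. A regular pair has $p\neq0$ and $q\neq0$, so all $E_n$ are defined.

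Conversely, suppose that $rW=(\chi,0)$ with $r\ne0$, and that $E_n$ is defined for some $n>0$. Let $W_n$ be the series of its image. Then $r'=rE_n^{-1}$ is a non-zero polynomial row, and $r'W_n=(\chi\delta_+^{-1},0)$ with $\deg\delta_+=n$. Thus $0\le\deg r'=\deg r-n$, which bounds $n$. The case $rW=(0,\chi)$ is the mirror image.

If $\gamma_-$ were rational over $\mathcal F$, all its coefficients would involve derivatives of bounded order. But by (6), the coefficient of $\lambda^{-2k-1}$ is $-2^{-k}D_x^kp$ plus terms of lower order. The same argument applies to $\gamma_+$. ∎

### 4.3 Complete factorisation

Write $\mathcal R=\mathcal R_+\oplus\mathcal R_-$, where $\mathcal R_+$ consists of the rows (even, odd) and $\mathcal R_-$ of the rows (odd, even). Thus $e_\pm\in\mathcal R_\pm$ and $\lambda\mathcal R_\pm\subset\mathcal R_\mp$. The operators $\mathcal D_x,\mathcal D_t$ preserve both summands.

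A Darboux matrix $M$ has one row $m_+$ in $\mathcal R_+$ and the other row $m_-$ in $\mathcal R_-$. So the finite-dimensional quotient $\mathcal Q=\mathcal R/\mathcal RM$ splits as $\mathcal Q_+\oplus\mathcal Q_-$. This quotient takes the place of the zeros of the determinant.

**Lemma 3.** *If $N_++N_->0$, then over an extension $M=M'L$, where $M'$ and $L$ are Darboux matrices and one of the following holds:*

$$L=L_S;\qquad q=0,\ L=\begin{pmatrix}\lambda^2-\theta&p\lambda\\0&1\end{pmatrix};\qquad p=0,\ L=\begin{pmatrix}1&0\\-q\lambda&\lambda^2-\theta\end{pmatrix}.$$

*Proof.* We first construct a stable submodule $\mathcal L=\mathcal L_+\oplus\mathcal L_-$ containing $\mathcal RM$, with $\mathcal L_\pm$ of codimension one in $\mathcal R_\pm$.

*Suppose $M(0)$ is singular.* Then at least one of the rows $m_\pm$ vanishes at $\lambda=0$. If both do, take $\mathcal L=\lambda\mathcal R$. If only one does, say $m_-$, take

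$$\mathcal L=\mathcal RM+\lambda\mathcal R_++\lambda^2\mathcal R_+ .$$

Each summand is preserved by $\mathcal D_x,\mathcal D_t$, and the sum is preserved by $\lambda$. Here $\mathcal L_-=\lambda\mathcal R_+$ and $\mathcal L_+=\mathcal Km_++\lambda^2\mathcal R_+$. Both have codimension one, since $\mathcal R_+/\lambda^2\mathcal R_+$ has dimension two.

*Suppose $M(0)$ is invertible.* Then $\mathcal R=\mathcal RM+\lambda\mathcal R$, so $\lambda$ acts bijectively on $\mathcal Q$ and exchanges $\mathcal Q_\pm$. Since $\mathcal Q\ne0$, we have $\mathcal Q_+\ne0$. Let $\xi$ be a column whose entries form a basis of $\mathcal Q_+$, and write

$$\mathcal D_x\xi=A\xi,\qquad\mathcal D_t\xi=B\xi,\qquad\lambda^2\xi=Z\xi .$$

The three operators commute. Hence $(A,B)$ is a connection, $Z_x=[A,Z]$ and $Z_t=[B,Z]$. By Lemma 4, over an extension there are a column $v\ne0$ and an element $\mu$ with

$$v_x=Av,\qquad v_t=Bv,\qquad Zv=v\mu .$$

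Consider the hyperplane $H=\{u\xi:\ uv=0\}$ of $\mathcal Q_+$, where $u$ runs over rows. It is invariant under all three operators, because

$$uZv=(uv)\mu,\qquad (u_x+uA)v=(uv)_x,\qquad (u_t+uB)v=(uv)_t .$$

Take $\mathcal L$ to be the preimage of $H\oplus\lambda H$ in $\mathcal R$.

We now identify $\mathcal L$. If neither $e_+$ nor $e_-$ lies in $\mathcal L$, they form a basis of $\mathcal R/\mathcal L$. Then $\lambda e_+\equiv\sigma e_-$ and $\lambda e_-\equiv\tau e_+$ for some $\sigma,\tau$. So $\mathcal RL_S\subset\mathcal L$, with equality because both have codimension two.

If $e_-\in\mathcal L$, then $\mathcal R/\mathcal L$ is generated by $e_+$. It has basis $e_+,\lambda e_+$, and $(\lambda^2-\theta)e_+\in\mathcal L$ for some $\theta$. Stability gives

$$\mathcal D_xe_-=2q\lambda e_++(2P_{22}-\lambda^2)e_-\in\mathcal L,$$

which forces $q=0$. Comparing codimensions, $\mathcal L=\mathcal RL$ for the second matrix in the statement. Since $\gamma_+=0$ and $\gamma_-=-p\lambda^{-1}+O(\lambda^{-3})$,

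$$LW=\begin{pmatrix}\lambda^2-\theta&O(\lambda^{-1})\\0&1\end{pmatrix}.$$

The case $e_+\in\mathcal L$ is the mirror image. In every case Lemma 2 completes the proof. ∎

**Theorem 3.** *Let $M$ be a Darboux matrix of degree $N\ge1$ and type $(N_+,N_-)$. Over a suitable extension of $\mathcal K$ the following hold.*

1. *$M$ is a product of Darboux matrices, each of which is either linear, or diagonal of type $(2,0)$ or $(0,2)$ with $p=q=0$ in both its seed and its image.*
2. *If the seed is regular, $M$ is a product of exactly $N$ linear Darboux matrices. Of these, $(N_++N_-)/2$ have rank two and $|N_+-N_-|/2$ have rank one, all up or all down. The order in which the two ranks occur can be prescribed arbitrarily.*
3. *If $M$ is a Darboux matrix of one of the seven equations, all the factors can be chosen to be Darboux matrices of that equation.*

*Proof.* 1. While $N_++N_->0$, Lemma 3 splits off a right factor $L$ and lowers this sum by two. Suppose $L$ is quadratic. If $p=q=0$, it is diagonal and so is its image. Otherwise Theorem 2, with $k=1$, writes it as a product of two linear matrices. After finitely many steps the remaining factor is unimodular. By Theorem 2 it is a product of linear matrices, or else a matrix $K$, which we absorb into the adjacent factor.

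2. By Proposition 4, every pair that arises is regular and so has $p\ne0$ and $q\ne0$. Put $d=(N_++N_-)/2$ and $k=|N_+-N_-|/2$, so that $N=d+k$. If $k>0$, division by $L_\uparrow$ or $L_\downarrow$ lowers $k$ by one and preserves $d$. If $d>0$, Lemma 3 supplies a factor $L_S$, and division by it lowers $d$ by one and preserves $k$. These operations can be performed in any order. After $N$ of them, a matrix $K$ remains and is absorbed.

3. Let $M=L_s\cdots L_1$. For $0<j<s$, divide $L_j\cdots L_1$ by the largest possible power of $\lambda$, which does not change its image. Theorem 1 gives $K_j$ such that the image of $K_jL_j\cdots L_1$ belongs to the given equation. Put $K_0=K_s=\mathbb 1$ and replace $L_j$ by $K_jL_jK_{j-1}^{-1}$. ∎

The diagonal factors in statement 1 cannot be omitted. Take $J=P=R=0$ and $M=\operatorname{diag}(\lambda^2-1,1)$, of type $(2,0)$. A factorisation into linear matrices would contain exactly one factor of rank two and at least one of rank one. So its first or last factor would have rank one. But a linear matrix of rank one has $J\neq0$ in both its seed and its image.

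The quotient $\mathcal Q$ also shows when the extension can be avoided.

**Proposition 5.** *Let the seed be regular and $M(0)$ invertible. Then $M$ is a product of $N$ linear Darboux matrices over $\mathcal K$ if and only if $\mathcal Q_+$ has a complete flag of subspaces invariant under $\lambda^2$, $\mathcal D_x$ and $\mathcal D_t$.*

*Proof.* If $M=M'L$, right multiplication by $L$ identifies $\mathcal R/\mathcal RM'$ with $\mathcal RL/\mathcal RM$. This identification respects the operators, and it preserves or exchanges the two summands.

Given $M=L_N\cdots L_1$, consider the $+$ parts of the modules $\mathcal RL_j\cdots L_1/\mathcal RM$. They are invariant, and their dimension drops by zero or one at each step. They therefore contain a complete flag.

Conversely, take the hyperplane $H$ of a given flag. The proof of Lemma 3 produces a factor $L_S$ over $\mathcal K$, with $\mathcal R/\mathcal RM'\cong H\oplus\lambda H$. Both summands inherit complete invariant flags. We continue by induction and finish with Theorem 2. ∎

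## 5 Local Darboux matrices and differential-difference systems

### 5.1 Locality

We call a Darboux matrix *local* if its seed is the generic solution and its coefficients lie in $\mathcal F$.

We use Amitsur's description of the free skew field [2, 5]. Finitely many elements of $\mathcal F$ can be evaluated on generic $m\times m$ matrices, for all $m$ divisible by a suitable integer $m_0$. This integer can be chosen so that those elements which are non-zero take invertible values.

**Theorem 4.** *For each of the seven equations, the local Darboux matrices are exactly*

$$M=\zeta(\lambda)\,KE_n,\qquad n\in\mathbb Z,$$

*where $\zeta\in\mathbb C[\lambda]$ is non-zero and either even or odd, and $K$ has entries in $\mathcal F$. For* (A1), (A2) *and* (C1)*, and any $n$, the matrix $K$ can be chosen so that the image solves the same equation. For* (B1), (B2), (B3) *and* (C2)*, this is possible if and only if $n$ is even.*

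*Proof.* The listed matrices are local Darboux matrices by Proposition 4. Conversely, let $M$ be local. Its image is regular, so composing it with some $KE_n$ on the left gives a local Darboux matrix $M_0$ of type $(d,d)$ with leading coefficient $\mathbb 1$. By (U), it suffices to show that $M_0$ is a scalar polynomial over $\mathbb C$.

This is clear for $d=0$, so let $d\ge1$. Formula (8) and the equalities $g_\pm=1$ give, for the image of $M_0$,

$$J_1=J-IM_0^{(d-1)},\qquad P_1=P+IJ^2-IJ_1^2 .$$

Hence $M_{0,x}=U_1M_0-M_0U$ expresses the derivative of every coefficient of $M_0$ as a polynomial in $p$, $q$ and these coefficients.

Evaluate on generic $m\times m$ matrices. The entries of the coefficients become ordinary rational functions. Suppose that they are not all constant, and let $s\ge0$ be the highest order of derivative on which they depend. Then the $x$-derivative of one of them depends on a derivative of order $s+1$, contradicting the polynomial expressions just obtained.

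So the coefficients are constant matrices. They are scalar, since evaluation commutes with simultaneous conjugation. Thus $M_0$ evaluates to a matrix $C$ over $\mathbb C[\lambda]$, with $U_1=CUC^{-1}$ identically in $p,q$.

Take $p,q$ scalar and compare the terms linear in $p$. With $e_{12}$ the matrix unit, this gives $\lambda Ce_{12}C^{-1}=\lambda e_{12}+D$ for a diagonal matrix $D$. The left side is nilpotent, so $D=0$. Hence $C$ commutes with $e_{12}$, and likewise with $e_{21}$, so $C=\zeta\mathbb 1$. Evaluation on direct sums shows that $\zeta$ does not depend on $m$. Therefore $M_0=\zeta\mathbb 1$ over $\mathcal F$.

It remains to apply Theorem 1 to $E_n$, which has degree $|n|$ and is invertible at $\lambda=0$. We must show that no $y\in\mathcal F$ exists for (B1), (B2), (B3) or (C2). Such an element would satisfy $y_x=2P_{22}y-2yP_{11}$. Evaluating on matrices gives

$$\frac{(\det y)_x}{\det y}=2\operatorname{tr}(P_{22}-P_{11}).$$

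The right side is $2\operatorname{tr}(pq)$ for (B1)–(B3), and $4\operatorname{tr}(pq)$ for (C2). The left side either vanishes or depends on a derivative of $p$ or $q$. This is a contradiction. ∎

This answers the locality question of [15]. Let $M=\zeta KE_n$ be local for one equation, and let a non-local gauge transformation $G$ carry its seed to a solution of another equation (Y). By (U), $MG^{-1}=\zeta K'E_n$, with $E_n$ now computed from the new seed. So the transformed matrix can be made a local Darboux matrix of (Y) precisely when $n$ is even or (Y) is one of (A1), (A2), (C1).

### 5.2 Lattices of arbitrary degree

In all the arguments above, the $t$-equations merely accompany the $x$-equations. The results therefore remain true if $V$, $R$ and $D_t$ are omitted, which is the setting for DΔEs.

For an up matrix of degree $N$, formula (8) gives

$$M^{(N)}=\begin{pmatrix}f&0\\0&0\end{pmatrix},\qquad M^{(N-1)}=\begin{pmatrix}0&fp\\q_1f&0\end{pmatrix}.$$

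The equation $M_x=U_1M-MU$ becomes

$$M^{(k)}_x=[I,M^{(k-2)}]+2\big(J_1M^{(k-1)}-M^{(k-1)}J\big)+2\big(P_1M^{(k)}-M^{(k)}P\big),\qquad 0\le k\le N,\tag{10}$$

with $M^{(-1)}=M^{(-2)}=0$. For each of the seven choices of $P$, this is an evolutionary DΔE with $2N+1$ components. The cases $N=1,2$ are the systems studied in [15].

Propositions 1 and 2 give non-commutative constants of (10) in every degree:

- If $\hat c_\pm=0$, then $g_\pm$ is constant.
- If $c_\pm=0$ and $N$ is even, then $h_\pm$ is constant.
- If $c_-=0$ and $N$ is odd, then $h_+\,\mathcal S^{-1}(h_-)$ is constant. If also $c_+=0$, both $h_\pm$ are constant.

For $M_\uparrow(1)$ we have $(g_+,g_-,h_+,h_-)=(f,-q_1fp,q_1f,fp)$. For $M_\uparrow(2)$ with $ab\rho\neq0$ they are $(f,-\rho,a,b)$, and for $b=0$ the last one becomes $-q_1fa^{-1}fp$. This accounts for the constants found case by case in [15].

By Theorem 3, every solution of (10) with invertible $M$ and regular seeds is obtained from a chain of linear transformations. We make this explicit for (C1).

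**Corollary.** *Consider such a solution for* (C1)*, with $M$ of type $(N,N_-)$ at every site. After an extension and a site-dependent constant gauge transformation, it consists of every $N$-th site of a chain. Each period of this chain has $(N-N_-)/2$ links*

$$q_1=-p^{-1},\qquad p_x=2(p_1-pqp),$$

*and $(N+N_-)/2$ links*

$$\sigma=p_1-p,\quad \tau=q-q_1,\qquad \sigma_x=-2(p_1q_1\sigma+\sigma qp),\quad \tau_x=2(q_1p_1\tau+\tau pq).$$

*Proof.* Both $g_\pm$ are constant. Define constant diagonal matrices $C_n$ by $C_{n+1}=\operatorname{diag}(g_+,g_-)C_n$, with $g_\pm$ taken at site $n$. Replacing $M$ by $C_{n+1}^{-1}MC_n$ makes $g_\pm=1$.

Apply the proof of Theorem 3(2) at each site, and take the union of the successive extensions. The factors $L_\uparrow$ and $L_S$ have $g_\pm=1$. So they preserve the condition $\hat c_\pm=0$, and no diagonal factor remains. The displayed equations are the coefficients of $\lambda^0$ in $L_x=U_1L-LU$, combined with $q_1=-p^{-1}$ and $J_1=J+IS$ respectively. ∎

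## 6 Discussions and further research

Over a division ring, higher degrees yield no new elementary Darboux transformations of the seven DNLS equations. Apart from diagonal matrices on the zero solution, everything is generated by the two Volterra shifts and the rank-two matrices $\lambda\mathbb 1-\Psi\Lambda\Psi^{-1}$. The differences between the seven equations come from their gauge conditions. A matrix of odd degree exchanges the two connections at $\lambda=0$, and this exchange is the only obstruction to locality.

Our proofs use the absence of zero divisors. They cover the free skew field and the division rings of generic matrices, but not every particular matrix-valued solution, for which leading coefficients can have intermediate rank. A factorisation theory in that setting remains to be developed. We have also not studied Hamiltonian structures or recursion operators for the lattices (10).

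## Appendix. Extensions of differential division rings

We use the following theorem of Cohn [4], [5, Chapter 8]. Let $Z$ be a square matrix over a division algebra $\mathcal K$ over a field $k$, and suppose that $\phi(Z)$ is invertible for every non-zero $\phi\in k[s]$. Then $Z$ is similar to a matrix $\mu\mathbb 1$ over some division $k$-algebra containing $\mathcal K$.

For $k=\mathbb C$, the hypothesis fails only if $Z-\mu\mathbb 1$ is singular for some $\mu\in\mathbb C$. So in every case there is a division $\mathbb C$-algebra $\mathcal E\supset\mathcal K$ in which $Zw=w\mu$ has a solution with $w\ne0$.

**Lemma 4.** *Let $(A,B)$ be a connection over $\mathcal K$. Over an extension there is an invertible matrix $Y$ with $Y_x=AY$ and $Y_t=BY$. If also $Z_x=[A,Z]$ and $Z_t=[B,Z]$, then over an extension there are a column $v\neq0$ and an element $\mu$ with $v_x=Av$, $v_t=Bv$ and $Zv=v\mu$.*

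*Proof.* Let $z_1,z_2$ be central indeterminates. By the Leibniz rule, the classical Taylor map

$$a\longmapsto\sum_{i,j\ge0}\frac{D_x^iD_t^j(a)}{i!\,j!}\,z_1^iz_2^j$$

embeds $\mathcal K$ in $\mathcal K[[z_1,z_2]]$. It turns $D_x,D_t$ into $\partial/\partial z_1,\partial/\partial z_2$. Hence $\mathcal E((z_1))((z_2))$ is an extension of $\mathcal K$, for any division $\mathbb C$-algebra $\mathcal E\supset\mathcal K$.

The zero curvature condition gives a power series solution $Y$ with $Y(0,0)=\mathbb 1$, which is invertible. Both derivatives of $Y^{-1}ZY$ vanish, so this matrix equals its value $Z_0$ at the origin. Choose $\mathcal E$, $w\ne0$ and $\mu$ with $Z_0w=w\mu$. Then $v=Yw$ has the required properties. ∎
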